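\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\WF}{\operatorname{WF}_a}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title[A local range characterization]{Momentum Ray Transforms on Riemannian Manifolds: A Local Range Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Euclidean space of dimension $n\ge3$, the ranges of the ray transform and of its momenta are described by John's differential equations, so membership in the range can be tested locally. We prove that this locality survives in variable curvature. Let $M$ be a simple real-analytic manifold of dimension $n\ge3$ with a strictly convex function, and let $0\le k\le m$. Compactly supported data are the momenta $(I^0\!f,\dots,I^k\!f)$ of a rank $m$ tensor field if and only if they are of this form near each geodesic separately. The proof rests on a continuation theorem of Hartogs type. Analyticity cannot be dropped: there are smooth metrics, arbitrarily close to the Euclidean one, for which no local conditions describe the range.
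\end{abstract}

\maketitle

\section{Introduction}

F.~John \cite{J} showed that the ray transforms of functions on $\R^3$ are singled out by a decay condition and one differential equation. S.~Helgason \cite{He} extended this to all $n\ge3$, and V.~Sharafutdinov \cite[Theorem 2.10.1]{Sh} to symmetric tensor fields. The equations are built from the operators
$$
J_{ij}=\frac{\partial^2}{\partial x^i\partial\xi^j}-\frac{\partial^2}{\partial x^j\partial\xi^i}.
$$
For the momenta $\int t^j\langle f(x+t\xi),\xi^m\rangle\,dt$ of a rank $m$ field, the result is due to Krishnan, Manna, Sahoo and Sharafutdinov \cite[Theorem 1.3]{KMSS}.

\begin{theorem}\label{T1}
Let $n\ge3$. Schwartz functions $\varphi^0,\dots,\varphi^m$ on $T\mathbb S^{n-1}$ are the momenta of orders $0,\dots,m$ of a rank $m$ Schwartz field if and only if $\varphi^j(x,-\xi)=(-1)^{m-j}\varphi^j(x,\xi)$ for all $j$ and the function
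$$
\psi(x,\xi)=\sum_{j=0}^m\binom mj\frac{(-\langle\xi,x\rangle)^{m-j}}{|\xi|^{m+1-j}}\,
\varphi^j\Big(x-\frac{\langle\xi,x\rangle}{|\xi|^2}\xi,\frac{\xi}{|\xi|}\Big)
$$
is annihilated by all products of $m+1$ operators $J_{ij}$.
\end{theorem}

See \cite{MS} for fewer momenta and \cite{KSh} for Sobolev spaces. Evenness aside, the conditions of Theorem \ref{T1} are local. They hold as soon as the data agree near each line with the momenta of some field, which may change from line to line. In the plane there are instead the Gelfand -- Helgason -- Ludwig conditions, which involve all lines at once.

Much less is known on curved spaces. There are range theorems in constant curvature, for example \cite{BC}. Pestov and Uhlmann \cite{PU} described the range on simple surfaces by a nonlocal boundary operator. Guillemin and Sternberg \cite{GS} studied pseudodifferential equations that describe the range of an overdetermined Radon transform modulo smooth functions. Uniqueness is by now well understood \cite{SU,KSt,AM,UV,TT}. However, we know of no exact counterpart of John's theorem for a general metric in dimension $n\ge3$.

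The operators $J_{ij}$ come from the symmetries of the flat metric. The main content of John's theorem, that there is no global obstruction to lying in the range, makes sense for every metric. It is this statement that we prove.

\bigskip

Let $(M,g)$ be a compact connected Riemannian manifold with boundary and interior $M^\circ$. It is \emph{simple} if $\partial M$ is strictly convex and every exponential map is a diffeomorphism onto $M$. We use the condition
\begin{equation}\label{C}
\text{there is }\rho\in C^\infty(M)\text{ with positive definite Hessian and }\rho|_{\partial M}=0.
\end{equation}
On a simple manifold, any strictly convex function yields such a $\rho$: rescale it and take a regularized maximum with a defining function that is strictly convex near $\partial M$. In particular, \eqref{C} holds on all simple manifolds of nonpositive curvature. Condition \eqref{C} implies that $M$ is a nontrapping ball with strictly convex boundary. \emph{Analytic} always means real-analytic. If $M$, $\partial M$ and $g$ are analytic, we regard $M$ as a domain in a slightly larger analytic manifold, and analyticity up to $\partial M$ means analyticity across it.

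Let $\G$ be the manifold of unit speed geodesics $\gamma:[0,l(\gamma)]\to M$ that join boundary points and are transversal to $\partial M$. We identify a symmetric rank $m$ tensor field with a function $f(x,v)$ on $TM$ that is a homogeneous polynomial of degree $m$ in $v$. Integers $0\le k\le m$ are fixed throughout, and
$$
(I^j\!f)(\gamma)=\int_0^{l(\gamma)}t^jf(\gamma(t),\dot\gamma(t))\,dt,\qquad \I f=(I^0\!f,\dots,I^k\!f).
$$
We write $\WF$ for the analytic wave front set.

\begin{theorem}\label{T2}
Let $(M,g)$ be a simple analytic manifold of dimension $n\ge3$ satisfying \eqref{C}. For $\varphi\in C_0^\infty(\G;\C^{k+1})$, the following are equivalent.

{\rm(1)} $\varphi=\I f$ for a rank $m$ field $f\in C_0^\infty(M^\circ)$.

{\rm(2)} For every $\gamma\in\G$ there is a rank $m$ field $f_\gamma\in C_0^\infty(M^\circ)$ such that $\varphi=\I f_\gamma$ in a neighborhood of $\gamma$.

{\rm(3)} $\varphi-\I f_0$ is analytic on $\G$ for some smooth rank $m$ field $f_0$ on $M$ that is analytic near $\partial M$.

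\noindent For $m=0$ they are also equivalent to the following.

{\rm(4)} For every $(\gamma,\zeta)\in T^*\G\setminus0$ there is $f\in C_0^\infty(M^\circ)$ such that $(\gamma,\zeta)\notin\WF(\varphi-\I f)$.
\end{theorem}

The case $k=m$ concerns the operator of Theorem \ref{T1}. The case $k=0$ is the usual geodesic ray transform, which for $m=2$ is the linearized boundary distance function. No evenness is assumed, and the fields $f_\gamma$, which are far from unique, need not be related to one another. By (4), microlocal conditions in the analytic category describe the range exactly, with no remainder.

Let $H=v^i\partial_{x^i}-\Gamma^i_{jl}v^jv^l\partial_{v^i}$ be the generator of the geodesic flow. On tensor fields it is the inner derivative. We call $H^{k+1}w$ a \emph{potential} field. Here $w$ has rank $m-k-1$, and $w=0$ if $k=m$. Put
$$
K_c=\{\rho\le c\},\qquad D_c=M\setminus K_c,\qquad \G_c=\{\gamma\in\G\mid\gamma\subset D_c\}.
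$$
The main step towards Theorem \ref{T2} is a Hartogs phenomenon for the ray transform. Conjugate points are allowed in it.

\begin{theorem}\label{T3}
Let $(M,g)$ be an analytic manifold of dimension $n\ge3$ satisfying \eqref{C}, and let $\min\rho\le c_0<0$. Let $a$ be an analytic rank $m$ field on $D_{c_0}$. Assume that $\I a$, which is defined on $\G_{c_0}$, continues to an analytic function on $\G$. Then $a=\tilde a+H^{k+1}w$ on $D_{c_0}$, where $\tilde a$ is analytic on all of $M$ and $w$ is analytic on $D_{c_0}$.
\end{theorem}

This is false for $n=2$. On the unit disk, the integral of $z^{-2}$ over a chord from $z_0$ to $z_1$ with direction $e^{i\theta}$ is $e^{-i\theta}(z_0^{-1}-z_1^{-1})$, which is analytic on $\G$. The dimension enters our proof mainly through one fact: for $n\ge3$, every complex covector annihilates a nonzero real vector.

Analyticity of the metric is essential as well.

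\begin{theorem}\label{T4}
Let $M$ be the unit ball of $\R^n$, $n\ge3$, let $q\ne0$ be a real function in $C_0^\infty(\{|x|<1/4\})$, and let $g_\eps=dx^2+\eps q\,dx_1^2$. For all sufficiently small $\eps\ne0$, the metric $g_\eps$ is simple and satisfies \eqref{C}, but for $m=0$ the function
$$
\varphi_\eps(\gamma)=\dot\gamma^1(l(\gamma))-\dot\gamma^1(0)
$$
belongs to $C_0^\infty(\G)$, satisfies condition {\rm(2)} of Theorem \ref{T2}, and does not satisfy {\rm(1)}.
\end{theorem}

Thus no local conditions, differential or otherwise, characterize the range for these metrics.

Our results have three limits. The conditions in Theorem \ref{T2} are local, but we do not turn them into differential equations. We prove the microlocal form (4) only for functions. Finally, we do not know whether \eqref{C} can be omitted; not every simple manifold satisfies it \cite{Am}.

The continuation across the boundary of a deforming complex domain follows the method of Zerner \cite{Z} and Bony -- Schapira \cite{BS}, see also \cite[Section 9.4]{Ho}. We apply it to a transport equation with an unknown right-hand side. Layer stripping along a convex function is familiar from \cite{UV}, and the normal gauge from \cite{KSt,AM}. The microlocal ellipticity that we quote goes back to Stefanov and Uhlmann \cite{SU}.

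Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S2}, and Theorem \ref{T4} in Section \ref{S3}.

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S2}

\subsection{Preliminaries}
In this section $(M,g)$ is analytic and satisfies \eqref{C}. For a polynomial $p$ of degree at most $k$, integration by parts along a geodesic gives
\begin{equation}\label{parts}
\int_{t_0}^{t_1}p(t)\,H^{k+1}w\,dt=\sum_{j=0}^k(-1)^j\Big[p^{(j)}(t)\,H^{k-j}w\Big]_{t_0}^{t_1}.
\end{equation}
So $\I(H^{k+1}w)$ vanishes if $w$ vanishes near $\partial M$, and is analytic on $\G$ if $w$ is analytic near $\partial M$. We will also use Grauert's theorem \cite{Gr} that the sheaf of analytic sections of an analytic vector bundle has no higher cohomology.

\begin{lemma}\label{L1}
Let $e$ be an analytic rank $m$ field on an open set $D$. A solution of $H^{k+1}w=e$ that is analytic near a point of $D$ continues analytically, as a solution, along every path in $D$ starting at that point.
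\end{lemma}

\begin{proof}
In coordinates, the principal part of $H^{k+1}$ is $(v\cdot\partial_x)^{k+1}$. Its symbol $w\mapsto(v\cdot\zeta)^{k+1}w$ is injective for all $\zeta\in\C^n\setminus0$. By the Nullstellensatz there is $\nu$ such that every derivative of $w$ of order $\nu$ is a linear combination of derivatives of order $\nu-k-1$ of the coefficients of $(v\cdot\partial_x)^{k+1}w$. Hence the $(\nu-1)$-jet $W$ of a solution satisfies a system $\partial_jW=A_jW+B_j$ whose coefficients are analytic wherever $e$ is. Solving it along rays continues $w$ to any coordinate ball in $D$ that meets its domain. The equation persists by analyticity.
\end{proof}

\begin{lemma}\label{L2}
Let $(x',x_n)$ be analytic semigeodesic coordinates and $Q=\{|x'|<r,\ 0<x_n<r\}$. Every analytic rank $m$ field on $Q$ can be written as $a'+H^{k+1}w$, where $a'$ and $w$ are analytic and $a'$ has degree at most $k$ in $v_n$.
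\end{lemma}

\begin{proof}
Since $\Gamma^i_{nn}=\Gamma^n_{ni}=0$, we have $H=v_nD+H_0$, where $D=\partial_{x_n}-2\Gamma^\alpha_{n\beta}v^\beta\partial_{v^\alpha}$ with $\alpha,\beta<n$, and $H_0$ does not raise the degree in $v_n$. Therefore
$$
H^{k+1}\big(v_n^jw_j(x,v')\big)=v_n^{j+k+1}D^{k+1}w_j+\text{terms of lower degree in }v_n.
$$
We remove the terms of degrees $m,m-1,\dots,k+1$ in turn. Each step is a linear system of ordinary differential equations in $x_n$, which we solve with zero data at $x_n=r/2$.
\end{proof}

The next lemma is our version of Zerner's theorem.

\begin{lemma}\label{L3}
Let $\Omega\subset\C^n$ be open and convex and contain $\{\re z_n>C|z|^2\}$ near $0$. Let $B\ni0$ and $B'\ni v_0$ be convex open sets in $\C^n$, where $v_{0,n}=0$. Let $H=v\cdot\partial_z+\sum c_i(z,v)\partial_{v_i}$, and let $c_i$ and $h$ be holomorphic on $B\times B'$. Assume that $b$ is holomorphic on $(\Omega\cap B)\times B'$ and that $H^{k+1}b-h$ is a polynomial of degree at most $k$ in $v_n$. Then $b$ continues holomorphically to a neighborhood of $(0,v_0)$.
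\end{lemma}

\begin{proof}
Write $H^{k+1}=v_n^{k+1}\partial_{z_n}^{k+1}+R$. The operator $R$ has order at most $k+1$ in $(z,v)$ and order at most $k$ in $z_n$. Let $S$ be the shift $\sum u_jv_n^j\mapsto\sum u_{j+k+1}v_n^j$. It annihilates polynomials of degree at most $k$ in $v_n$, so
$$
\partial_{z_n}^{k+1}b=S(h-Rb).
$$
There is $c>0$ such that, for small $\eta>0$ and $\lambda=c\sqrt\eta$, the closed polydisk $\{z_n=\eta,\ |z_j|\le\lambda\ (j<n)\}$ lies in $\Omega\cap B$. Substitute $z'=\lambda\omega'$ and $z_n=\eta+\lambda\omega_n$. Fix a small $\varrho>0$ and put
$$
\Delta_s=\{(\omega',v)\mid|\omega_j|<s\ (j<n),\ |v_j-v_{0,j}|<s\varrho\ (j\le n)\},\qquad \tfrac12\le s\le1.
$$
After multiplication by $\lambda^{k+1}$ the equation becomes
$$
\partial_{\omega_n}^{k+1}b=S\Big(\tilde h-\sum r_\alpha\,\partial_{\omega_n}^{\alpha_n}\partial_{\omega',v}^{\alpha'}b\Big),
\qquad \alpha_n\le k,\quad \alpha_n+|\alpha'|\le k+1.
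$$
The functions $\tilde h$ and $r_\alpha$ are bounded on $\Delta_1\times\{|\omega_n|<1\}$ uniformly in $\eta$. By the Cauchy estimates and the maximum principle, $S$ is bounded in the supremum norm $\|\cdot\|_s$ on $\Delta_s$, uniformly in $s$.

Expand $b=\sum\beta_j\omega_n^j$. Each $\beta_j$ is holomorphic near $\overline{\Delta}_1$. Let $C_0\ge1$ bound $\beta_0,\dots,\beta_k$. We claim that, with $A\ge2$ independent of $\eta$,
\begin{equation}\label{beta}
\|\beta_j\|_s\le C_0A^j(1-s)^{-j}\qquad(\tfrac12\le s<1).
\end{equation}
If \eqref{beta} holds for $\beta_l$, the Cauchy estimate on $\Delta_{s'}$ with $1-s'=\frac{l+1}{l+2}(1-s)$ gives
$$
\|\partial^{\alpha'}\beta_l\|_s\le CC_0A^l(l+2)^{|\alpha'|}(1-s)^{-l-|\alpha'|}.
$$
Comparing coefficients of $\omega_n^j$ in the equation, we get
$$
\frac{(j+k+1)!}{j!}\,\beta_{j+k+1}
=S\Big(\tilde h_j-\sum_\alpha\sum_{i\le j}r_{\alpha,j-i}\frac{(i+\alpha_n)!}{i!}\,\partial^{\alpha'}\beta_{i+\alpha_n}\Big).
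$$
Suppose \eqref{beta} is known up to the index $j+k$. Then the term with index $i$ is at most $CC_0(j+1)^{k+1}A^{i+k}(1-s)^{-j-k-1}$. Summing over $i$, we obtain
$$
\|\beta_{j+k+1}\|_s\le CC_0A^{j+k}(1-s)^{-j-k-1},
$$
with $C$ independent of $j$, $A$ and $\eta$. So \eqref{beta} follows by induction for $A\ge C$.

The series for $b$ therefore converges on $\Delta_{1/2}\times\{|\omega_n|<1/(2A)\}$. The point $z=0$ has $\omega'=0$ and $\omega_n=-\sqrt\eta/c$, so $(0,v_0)$ lies in this set when $\eta$ is small. The sum agrees with $b$ on their common domain, because that domain is convex.
\end{proof}

The last two lemmas assume that $M$ is simple. For $Y\in T_\gamma\G$, let $\mathcal J_Y$ be the corresponding Jacobi field along $\gamma$. Let $x=\gamma(t)\in M^\circ$, and let $\xi\in T^*_xM\setminus0$ annihilate $\dot\gamma(t)$. We say that the covector $\zeta(Y)=\xi(\mathcal J_Y(t))$ on $T_\gamma\G$ \emph{corresponds} to $(x,\xi)$.

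\begin{lemma}\label{L4}
A covector $(\gamma,\zeta)$ corresponds to at most one $(x,\xi)$. If a smooth field $h$ is analytic near $\partial M$, then every point of $\WF(\I h)$ corresponds to a point of $\WF(h)$.
\end{lemma}

\begin{proof}
The normal components of the fields $\mathcal J_Y$ run over all normal Jacobi fields. As there are no conjugate points, their values at two different times can be prescribed independently. This gives the first claim.

Next, $I^jh(\gamma)=\int\mathbf 1_{[0,1]}(s)U(\gamma,s)\,ds$, where $U$ is a combination, with analytic coefficients, of the components of $h$ pulled back by the submersion $(\gamma,s)\mapsto\gamma(sl(\gamma))$. Near $s=0$ and $s=1$, the function $U$ is analytic, so the wave front set of the integrand consists of multiples of $ds$. Integration in $s$ retains only covectors with zero $ds$-component. The second claim now follows from the rules for pull-backs and push-forwards \cite[Theorems 8.5.1, 8.5.4]{Ho}.
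\end{proof}

Let $\delta$ be the divergence. We quote two results, both for a simple analytic manifold and for $(\gamma,\zeta)$ corresponding to $(x,\xi)$.

\smallskip
(E1) \cite[Proposition 2]{AM}. If $F$ is a symmetric tensor field in $C_0^\infty(M^\circ)$, $I^0F=0$ near $\gamma$, and $\delta F=0$ near $x$, then $(x,\xi)\notin\WF(F)$.

(E2) \cite[Theorem 1.1]{MST}. If $h\in C_0^\infty(M^\circ)$ is a function and $(\gamma,\zeta)\notin\WF(I^0h)$, then $(x,\xi)\notin\WF(h)$.
\smallskip

We need (E1) for momenta, and obtain it by adding one dimension.

\begin{lemma}\label{L5}
Let $h\in C_0^\infty(M^\circ)$ have rank $m$, and let $\I h=0$ near $\gamma$. Let $\xi\ne0$ be conormal to $\gamma$ at $x\in M^\circ$. If $k<m$, assume also that $\delta^{k+1}h=0$ near $x$. Then $(x,\xi)\notin\WF(h)$.
\end{lemma}

\begin{proof}
Choose $c<0$ such that $K_c$ contains $x$ and $\operatorname{supp}h$. Approximate $\rho-c/2$ in $C^2$ by an analytic function $\tilde\rho$. For small $\eps>0$, the domain
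$$
N=\{(y,s)\in M\times\R\mid\tilde\rho(y)+\eps s^2\le0\}
$$
lies in $M^\circ\times\R$ and contains $K_c\times[-2,2]$ in its interior. With the product metric it is analytic, strictly convex, nontrapping and free of conjugate points. Hence it is simple \cite[Theorem 3.8.2]{PSU}.

Put $F=\chi(s)s^kh$, where $\chi\in C_0^\infty(-2,2)$ equals $1$ on $[-1,1]$. On a geodesic of $N$ close to $(\gamma(t),0)$, the coordinate $s$ is a small affine function of $t$. The integral of $F$ over it is therefore a linear combination of the components of $\I h$ at a geodesic near $\gamma$, and so vanishes.

Let $\sigma$ be the velocity in the $s$-direction. The inner derivative on $N$ is $H+\sigma\partial_s$. By local solvability of elliptic systems, there is a field $V=\sum_{j<m}\sigma^jV_j$ in $C_0^\infty(N^\circ)$ such that $F-(H+\sigma\partial_s)V$ is divergence free near $(x,0)$. Write $\equiv$ for equality modulo fields that are microlocally analytic at the covector $(\xi,0)$ over $(x,0)$. With $V_m=0$, (E1) gives
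$$
s^kh\equiv HV_0,\qquad \partial_sV_{j-1}\equiv-HV_j\quad(1\le j\le m).
$$
Applying $\partial_s^k$ to the first relation, we get
$$
k!\,h\equiv(-1)^kH^{k+1}V_k.
$$
If $k=m$, the right-hand side is zero. If $k<m$, then $\delta^{k+1}H^{k+1}V_k\equiv0$. The operator $\delta^{k+1}H^{k+1}$ acts in the variables of $M$ and is elliptic there, so $(\xi,0)$ is noncharacteristic for it. By Sato's theorem \cite[Theorem 8.6.1]{Ho}, $V_k\equiv0$. In both cases $h\equiv0$. Since $h$ does not depend on $s$, this is the claim.
\end{proof}

\subsection{Necessity}
Condition (1) of Theorem \ref{T2} implies (2), (3) and (4): take the same field $f$ in each of them.

\subsection{Main Lemma}
Let $\gamma_{x,v}$ be the geodesic with initial data $(x,v)$. In the next lemma, norms and dot products are Euclidean, and $S'=\{v\in\R^n\mid|v|=1,\ v_n=0\}$.

\begin{lemma}\label{ML}
Let $n\ge3$, and let $g$ be an analytic metric near $0\in\R^n$ such that $-\Gamma^n_{ij}(0)v^iv^j>0$ on $S'$. Let $a$ be an analytic rank $m$ field on $Q=\{|x'|<r,\ 0<x_n<r\}$, of degree at most $k$ in $v_n$. Consider
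\begin{equation}\label{theta}
\frac1{k!}\int_{-T}^T(-t)^ka\big(\gamma_{x,v}(t),\dot\gamma_{x,v}(t)\big)\,dt,
\end{equation}
which is defined when $\gamma_{x,v}([-T,T])\subset Q$. Assume that, for every small $T>0$, there is an analytic function $\theta$ on a neighborhood of $\{0\}\times S'$ that equals \eqref{theta} wherever both are defined. Then $a$ continues analytically to a neighborhood of $0$.
\end{lemma}

\begin{proof}
\emph{Step 1. The domains.}
Choose $\kappa>0$ with $-\Gamma^n_{ij}(0)v^iv^j\ge5\kappa$ on $S'$, and put $\psi(x)=x_n-\kappa|x'|^2$. We allow complex initial data $(z,v)$, $z=x+iy$, while $t$ stays real. Fix a small $T$ and a complex neighborhood $\mathcal W$ of $\{0\}\times S'$ on which $\theta$ is holomorphic and $\gamma=\gamma_{z,v}(t)$, $|t|\le T$, satisfies
\begin{equation}\label{conv}
|\re\gamma|<r/2,\qquad\partial_t^2\psi(\re\gamma)\ge2\kappa,\qquad\partial_{x_n}\psi(\re\gamma)\ge1/2.
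\end{equation}
Real data give real geodesics, so $Y=\im\gamma$ satisfies
\begin{equation}\label{imag}
|Y|+|\partial_tY|+|\partial_t^2Y|+|\partial_{x_n}Y|\le C(|y|+|\im v|).
\end{equation}
In Steps 1--3, the constants $C$ do not depend on the parameters $\eps$ and $L$, which we choose now.

Let $\eps>0$ be small. Take $L\ge1/\eps$ so large that $a$ continues holomorphically to the convex set
$$
E=\{|x|<4r/5,\ x_n>\eps/2,\ L|y|^2<2r\}.
$$
For $|\tau|\le\eps$, put
$$
\Phi(z)=\psi(x)-L|y|^2,\qquad\Omega_\tau=\{|x|<3r/4,\ \Phi(z)>\tau\}.
$$
These domains are bounded and convex. The points of $\overline\Omega_\tau$ with $x_n\ge\eps$ lie in $E$; in particular $\Omega_\eps\subset E$. Since $0\in\Omega_{-\eps}$, it suffices to continue $a$ to $\Omega_{-\eps}$.

Let $\tau$ be the infimum of the parameters for which $a$ continues from $\Omega_\eps$ to $\Omega_\tau$. Then $a$ is holomorphic on $\Omega=\Omega_\tau$. We will continue $a$ to a ball about each point $z_0\in\partial\Omega$. If two such balls meet, their intersection is convex and meets $\Omega$, so the continuations agree. Hence $a$ will continue to a neighborhood of $\overline\Omega$, which forces $\tau=-\eps$.

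If $x_{0,n}\ge\eps$, then $z_0\in E$ and there is nothing to prove. Otherwise
$$
\kappa|x_0'|^2+L|y_0|^2<2\eps,\qquad|z_0|\le C\sqrt\eps,\qquad\Phi(z_0)=\tau.
$$
Since $n\ge3$, there is a real unit vector $v_0$ orthogonal to both $\nabla\psi(x_0)$ and $y_0$. Its distance from $S'$ is at most $C\sqrt\eps$.

\emph{Step 2. The identity for complex geodesics.}
Put $u(t)=\Phi(\gamma_{z,v}(t))$. By \eqref{conv}, $\gamma_{z,v}(t)\in\Omega$ exactly when $u(t)>\tau$. On the set
$$
\mathcal V=\{(z,v)\in\mathcal W\mid L(|y|^2+|\im v|^2)<3\eps\},
$$
estimates \eqref{conv} and \eqref{imag} give, for small $\eps$,
\begin{equation}\label{u}
u''\ge\kappa,\qquad\partial_{x_n}u\ge1/4,\qquad L|Y|^2\le C\eps.
\end{equation}
The point $(z_0,v_0)$ lies in $\mathcal V$. There $u(0)=\tau$ and $u'(0)=0$, so $u(\pm T)>\tau$. Choose small convex neighborhoods $B\ni z_0$ and $B'\ni v_0$ such that $B\times B'\subset\mathcal V$ and $\gamma_{z,v}(\pm T)\in\Omega$ on $B\times B'$.

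We claim that $\theta(z,v)$ equals \eqref{theta} whenever $(z,v)\in B\times B'$ and $\gamma_{z,v}([-T,T])\subset\Omega$. To see this, deform $(z,v)$ in two stages. First increase $x_n$ by $C_1\eps$. By \eqref{u}, the segment stays in $\Omega$, and at the end $u>(C_1/4-1)\eps$. Then shrink $y$ and $\im v$ linearly to zero. Both have size at most $\sqrt{3\eps/L}\le2\eps$, so $\psi(\re\gamma)$ changes by at most $C\eps$, while $L|Y|^2\le C\eps$. If the constant $C_1$ is large, then $u>\eps$ throughout the second stage.

For small $\eps$, the whole path lies in $\mathcal V$. It ends at a real segment in $\Omega_\eps$, which lies in $Q$. Both $\theta$ and \eqref{theta} are holomorphic near every point of the path, and they agree near its end. This proves the claim.

\emph{Step 3. The transport equation.}
Let $\mathcal O=(\Omega\cap B)\times B'$. On $\mathcal O$, the function $u$ is convex and $u(0)>\tau$. Hence at least one of the two half-segments $\gamma_{z,v}([-T,0])$ and $\gamma_{z,v}([0,T])$ lies in $\Omega$. Define, accordingly,
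$$
b(z,v)=\frac1{k!}\int_{-T}^0(-t)^ka\,dt\qquad\text{or}\qquad
b(z,v)=\theta(z,v)-\frac1{k!}\int_0^T(-t)^ka\,dt.
$$
By Step 2, the two formulas agree when both apply. So $b$ is holomorphic on $\mathcal O$.

The first formula applies on a nonempty open set, because we can choose $(z,v)\in\mathcal O$ with $u'(0)=0$. Differentiating it along the flow, we obtain
\begin{equation}\label{transport}
H^{k+1}b=a+h,\qquad
h(z,v)=-\sum_{j=0}^k\frac{T^j}{j!}\,(H^ja)\big(\gamma_{z,v}(-T),\dot\gamma_{z,v}(-T)\big).
\end{equation}
The function $h$ is holomorphic on all of $B\times B'$. Since $\mathcal O$ is connected, \eqref{transport} holds on $\mathcal O$.

\emph{Step 4. Continuation.}
Put $\ell(w)=\nabla\psi(x_0)\cdot w+2iL\,y_0\cdot w$ for $w\in\C^n$. Then
$$
\re\ell=d\Phi(z_0),\qquad\ell(v_0)=0,\qquad\re\ell(e_n)=1.
$$
Use $(z'-z_0',\ell(z-z_0))$ as new affine coordinates and $(v',\ell(v))$ as the new velocities. The field $a$ still has degree at most $k$ in the last velocity. So Lemma \ref{L3} applies, and $b$ continues to a neighborhood of $(z_0,v_0)$. By \eqref{transport}, so does $a$. The continuation remains a homogeneous polynomial in $v$ by the identity theorem.
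\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Let $\mathcal A$ be the sheaf of analytic rank $m$ fields, $\mathcal P$ the subsheaf of locally potential fields, and $\mathcal Q=\mathcal A/\mathcal P$. Let $\mathcal N$ be the sheaf of analytic solutions of $H^{k+1}w=0$. By Lemma \ref{L1}, $\mathcal N$ is locally constant, and a section of $\mathcal Q$ over a connected set vanishes if it vanishes near one point. In sheaf arguments we enlarge $D_c$ slightly across $\partial M$.

Let $c$ be the infimum of the numbers in $[\min\rho,c_0]$ for which the class of $a$ continues to a section of $\mathcal Q$ over $D_c$. By uniqueness, it continues to $D_c$ itself.

\begin{statement}\label{St1}
The continued section is represented by an analytic field $a_c$ on $D_c$, and $a=a_c+H^{k+1}w$ on $D_{c_0}$ with $w$ analytic. The same holds for a continuation to all of $M$.
\end{statement}

\begin{proof}
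By Grauert's theorem, the obstruction to representing the section by a field lies in $H^1(D_c,\mathcal P)\cong H^2(D_c,\mathcal N)$. It vanishes after restriction to $D_{c_0}$, where $a$ is a representative. The gradient flow of $\rho$ shows that the inclusion $D_{c_0}\subset D_c$ is a homotopy equivalence, so the obstruction is zero. Over the ball $M$, the group $H^2(M,\mathcal N)$ itself is zero. Finally, $a-a_c$ is locally potential on $D_{c_0}$. This set has the homotopy type of $\mathbb S^{n-1}$ and is simply connected, so Lemma \ref{L1} gives $w$.
\end{proof}

\begin{statement}\label{St2}
The function $\I a_c$ on $\G_c$ is the restriction of an analytic function $\Theta$ on $\G$.
\end{statement}

\begin{proof}
On $\G_{c_0}$ this follows from the hypothesis, Statement \ref{St1} and \eqref{parts}. It remains to check that every component of $\G_c$ meets $\G_{c_0}$. A geodesic in $\G_c$ is tangent to a level set of $\rho$ at its lowest point. Move this point up a gradient line to a level above $c_0$, keeping the direction tangent to the level sets. By convexity, the geodesic stays in $\G_c$ and ends in $\G_{c_0}$.
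\end{proof}

\begin{statement}\label{St3}
The section of $\mathcal Q$ continues to a neighborhood of every point $p\in\partial K_c$.
\end{statement}

\begin{proof}
Choose a strictly convex analytic hypersurface through $p$ that has $K_c$ on its inner side near $p$. If $K_c$ is not a point, take it tangent to $\partial K_c$ with a smaller positive second fundamental form. In semigeodesic coordinates for this hypersurface, with $x_n$ increasing outwards, we have $-\Gamma^n_{ij}(0)v^iv^j>0$ on $S'$. Also $Q\subset D_c$ for small $r$.

A geodesic with initial data in $\{0\}\times S'$ meets $K_c$ only at $p$. Hence, for $(x,v)$ near $\{0\}\times S'$, the parts of $\gamma_{x,v}$ with $|t|\ge T$ lie in $D_c$. The integrals of $(-t)^ka_c$ over these parts are analytic in $(x,v)$. If the middle part lies in $Q$, then the whole geodesic lies in $D_c$. By Statement \ref{St2}, the integral over the whole geodesic is then a combination of the components of $\Theta$ with analytic coefficients. So the integral \eqref{theta} for $a_c$ continues analytically to a neighborhood of $\{0\}\times S'$.

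By Lemma \ref{L2}, $a_c=a'+H^{k+1}w'$ on $Q$, with $a'$ of degree at most $k$ in $v_n$. By \eqref{parts}, passing from $a_c$ to $a'$ changes \eqref{theta} only by terms evaluated at $\gamma_{x,v}(\pm T)\in Q$, and these are analytic. Lemma \ref{ML} now continues $a'$ to a neighborhood of $p$.
\end{proof}

If $c>\min\rho$, choose the neighborhoods in Statement \ref{St3} as products in a collar of $\partial K_c$. Each of them meets $D_c$ in a connected set, and each component of the intersection of two of them meets $D_c$. By uniqueness, the continuations fit together and give a section over $D_{c'}$ with $c'<c$. This contradicts the choice of $c$. Hence $K_c$ is a single point, and Statement \ref{St3} continues the section to $M$. Statement \ref{St1} then gives $\tilde a$ and $w$. Theorem \ref{T3} is proved.

\subsection{Sufficiency}
From now on, $M$ is simple and $\varphi\in C_0^\infty(\G;\C^{k+1})$. Fix $c_0<0$ such that $\varphi=0$ on $\G_{c_0}$.

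\begin{statement}\label{St4}
Condition {\rm(2)} implies {\rm(3)}. For $m=0$, condition {\rm(4)} implies {\rm(3)}.
\end{statement}

\begin{proof}
Assume (2). Subtracting a compactly supported potential field does not change $\I f_\gamma$. Since $\delta^{k+1}H^{k+1}$ is elliptic, we can therefore arrange that $\delta^{k+1}f_\gamma=0$ near any given point $x\in M^\circ$. We then call $f_\gamma$ \emph{normalized at $x$}. For $k=m$, no normalization is needed.

Let $(x,\xi)\in T^*M^\circ\setminus0$. Choose a unit vector $v$ with $\xi(v)=0$, let $\gamma$ be the geodesic through $(x,v)$, and take $f_\gamma$ normalized at $x$. Let $\mu(x,\xi)$ be the class of $f_\gamma$ modulo fields that are microlocally analytic at $(x,\xi)$.

For fixed $v$, this class does not depend on $f_\gamma$, by Lemma \ref{L5}. The same field serves for all nearby $(x,\xi,v)$, so the class is locally constant in $v$. The admissible vectors $v$ form a sphere $\mathbb S^{n-2}$, which is connected. Hence $\mu(x,\xi)$ is well defined, and locally in $(x,\xi)$ it is represented by one smooth field. If $x\in D_{c_0}$, we can take $v$ orthogonal also to $d\rho(x)$. Then $\gamma\in\G_{c_0}$, we can take $f_\gamma=0$, and $\mu(x,\xi)=0$.

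Next we represent $\mu$ by a single field. We use global analytic coordinates, given by an exponential map. Each point of $M^\circ$ has a neighborhood $O$ with finitely many open cones $\Lambda_j$ covering $\R^n\setminus0$ and fields $f_j$ representing $\mu$ on $O\times\Lambda_j$. Choose closed cones $\Lambda_j'\subset\Lambda_j$ that still cover $\R^n\setminus0$. The construction in \cite[Corollary 8.4.13]{Ho} gives linear operators $P_j$ such that
$$
\sum P_ju=u,\qquad\WF(P_ju)\subset\WF(u)\cap(\R^n\times\Lambda_j').
$$
Put $f_O=\sum P_jf_j$. Then $f_O-f_i=\sum_jP_j(f_j-f_i)$ is microlocally analytic on $O\times\Lambda_i$. So $f_O$ represents $\mu$ over $O$, and in particular it is smooth there.

The fields $f_O$, together with the zero field on $D_{c_0}$, have analytic differences on overlaps. By Grauert's theorem, we can add analytic corrections to them so that they fit together. The result is a smooth field $f_0$ on $M$ that represents $\mu$ everywhere and is analytic on $D_{c_0}$.

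Let $(\gamma,\zeta)\in T^*\G\setminus0$. If it corresponds to some $(x,\xi)$, take $f_\gamma$ normalized at $x$, so that $(x,\xi)\notin\WF(f_\gamma-f_0)$. Otherwise take any $f_\gamma$. Near $\gamma$ we have $\varphi-\I f_0=\I(f_\gamma-f_0)$. By Lemma \ref{L4}, $(\gamma,\zeta)\notin\WF(\varphi-\I f_0)$. Thus $\varphi-\I f_0$ is analytic.

Now let $m=0$ and assume (4). To define $\mu(x,\xi)$, use the function $f$ that (4) provides at the covector $(\gamma,\zeta)$ corresponding to $(x,\xi)$. This function serves also at nearby covectors, and (E2) replaces Lemma \ref{L5}. So $f_0$ is constructed as before. In the last step, write $\varphi-\I f_0=(\varphi-\I f)+\I(f-f_0)$. Both terms are microlocally analytic at $(\gamma,\zeta)$.
\end{proof}

\begin{statement}\label{St5}
Condition {\rm(3)} implies {\rm(1)}.
\end{statement}

\begin{proof}
Let $\Theta=\varphi-\I f_0$. Increasing $c_0<0$, we may assume that $f_0$ is analytic on $D_{c_0}$. On $\G_{c_0}$ we have $\I f_0=-\Theta$. By Theorem \ref{T3}, $f_0=\tilde a+H^{k+1}w$ on $D_{c_0}$, with $\tilde a$ analytic on $M$ and $w$ analytic on $D_{c_0}$. Let $\chi$ be smooth, supported in $D_{c_0}$ and equal to $1$ near $\partial M$. Then
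$$
f=f_0-\tilde a-H^{k+1}(\chi w)
$$
belongs to $C_0^\infty(M^\circ)$, and
$$
\varphi-\I f=\Theta+\I\tilde a+\I\big(H^{k+1}(\chi w)\big).
$$
The right-hand side is analytic on $\G$, by \eqref{parts}. The left-hand side has compact support. Since $\G$ is connected and not compact, both sides vanish.
\end{proof}

This completes the proof of Theorem \ref{T2}.

\section{Proof of Theorem \ref{T4}}\label{S3}

We first show that, in flat space, every analytic function of the direction is locally a ray transform.

\begin{lemma}\label{L6}
Let $B\subset\R^n$ be a ball centered on an oriented line, and let $Y$ be a function on $\mathbb S^{n-1}$ that is analytic near the direction of this line. Then there is $f\in C_0^\infty(B)$ whose integral over every nearby line equals the value of $Y$ at the direction of that line.
\end{lemma}

\begin{proof}
Take orthonormal coordinates $(t,z)\in\R\times\R^{n-1}$ with origin at the center of $B$ and the given line as the $t$-axis. Nearby lines are $z=z_0+tp$. We need
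$$
\int f(t,z_0+tp)\,dt=y(p)
$$
for small $z_0$ and $p$, where $y$ is a given function analytic near $0$. Write $y=\sum y_j$, with $y_j$ homogeneous of degree $j$ and $|y_j(p)|\le C^{j+1}|p|^j$ for $p\in\C^{n-1}$.

Fix a small $\lambda>0$ and $\chi\in C_0^\infty(-\lambda/2,\lambda/2)$ with integral $1$. Let $\chi_j$ be the convolution of $\chi$ with $j$ copies of the uniform probability density on $[0,\lambda/(2j)]$. Put $h_j=(-1)^j\chi_j^{(j)}/j!$. These functions are supported in $(-\lambda,\lambda)$, and
$$
\int t^ih_j\,dt=0\quad(i<j),\qquad\int t^jh_j\,dt=1,\qquad
|h_j^{(l)}|\le\sup|\chi^{(l)}|\,\Big(\frac{4e}\lambda\Big)^j.
$$
So the series $\sum h_j(t)y_j(z)$ converges with all derivatives for small $|z|$. Moreover, $\int h_j(t)y_j(z_0+tp)\,dt=y_j(p)$. Multiplying the sum by a cutoff in $z$, we obtain $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For small $\eps$, the metric $g_\eps$ is simple, and $\rho=|x|^2-1$ satisfies \eqref{C}. The manifold $\G$ does not depend on $\eps$. The geodesic equation gives
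$$
\frac d{dt}\big((1+\eps q)\dot\gamma^1\big)=\frac\eps2\,\partial_1q\,(\dot\gamma^1)^2,
$$
so
\begin{equation}\label{phi}
\varphi_\eps(\gamma)=\frac\eps2\int_0^{l(\gamma)}\partial_1q\,(\dot\gamma^1)^2\,dt.
\end{equation}
In particular, $\varphi_\eps\in C_0^\infty(\G)$.

Let $\gamma\in\G$. Its initial and final parts are straight. Choose small disjoint balls $B_-$ and $B_+$, centered on these two parts and contained in $\{1/2<|x|<1\}$. Since $\gamma$ has no self-intersections, we may assume that every nearby geodesic meets $B_-$ only in its initial straight part and $B_+$ only in its final one. Apply Lemma \ref{L6} with $Y(v)=v^1$ to obtain $f_\pm\in C_0^\infty(B_\pm)$. Then $\varphi_\eps=I^0(f_+-f_-)$ near $\gamma$. This proves (2).

Suppose that $\varphi_\eps=I_\eps f_\eps$ for a sequence $\eps\to0$, $\eps\ne0$, where $I_\eps$ is the ray transform of $g_\eps$ and $f_\eps\in C_0^\infty(M^\circ)$. By \cite[Theorem 2]{FSU}, the estimate
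$$
\|f\|_{L^2(M)}\le C\|I_\eps^*I_\eps f\|_{H^1(M_1)}
$$
holds on a slightly larger ball $M_1$, with $C$ uniform for metrics near the Euclidean one. By \eqref{phi}, the right-hand side is $O(\eps)$ for $f=f_\eps$. Hence a subsequence of $f_\eps/\eps$ converges weakly in $L^2(M)$ to some $f$.

For $u\in C_0^\infty(\G)$, the functions $I_\eps^*u$ converge uniformly to $I_0^*u$. We can therefore divide \eqref{phi} by $\eps$ and pass to the limit in the sense of distributions. On lines with direction $v$, this gives
$$
I_0f=\tfrac12(v^1)^2I_0(\partial_1q).
$$
By the Fourier slice theorem,
$$
\hat f(y)=\tfrac i2(v^1)^2\,y_1\hat q(y)\qquad\text{for all unit vectors }v\perp y.
$$
If $y$ is not parallel to $e_1$, then, as $n\ge3$, the component $v^1$ takes both zero and nonzero values on such vectors. Hence $y_1\hat q(y)=0$ for all $y$, and $q=0$. This contradiction shows that (1) fails for all sufficiently small $\eps\ne0$.
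\end{proof}

\end{document}
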